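\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hmargin=20mm,vmargin=30mm]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand\GL{\mathrm{GL}}
\newcommand\SL{\mathrm{SL}}
\newcommand\Sym{\mathrm{Sym}}
\newcommand\St{\mathrm{St}}
\newcommand\Dist{\operatorname{Dist}}
\newcommand\End{\operatorname{End}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\tr{\operatorname{tr}}
\newcommand\F{\mathbb{F}}
\newcommand\Q{\mathbb{Q}}
\newcommand\Z{\mathbb{Z}}
\newcommand\bE{\mathbf{E}}
\newcommand\bF{\mathbf{F}}
\newcommand\cF{\mathcal{F}}
\newcommand\cI{\mathcal{I}}

\title[Representations of reductive groups over $\Z/p^n\Z$]{Representations of reductive groups over $\Z/p^n\Z$ and congruences for matrix coefficients}
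\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For any split reductive group scheme other than a torus and any prime $p$, we realize every dual Weyl module over $\Z/p^n\Z$ as a subquotient of a direct sum of $2^n-1$ other dual Weyl modules.
We show that exponentially many summands are necessary when $p \ge 2h-2$, where $h$ is the Coxeter number, and that $2^n-1$ is the exact minimum for the trivial representation of $\GL_2$.
For $p \ge 2h-2$ we also determine, up to a constant factor, the size of the highest weights needed to realize the trivial representation.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and main results}

In characteristic zero, irreducible representations of a reductive group with different highest weights are unrelated.
Their reductions modulo $p$ may share composition factors, and describing these is a central problem of modular representation theory.
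Much less is known over the ring $R = \Z/p^n\Z$ with $n>1$.
A composition series forgets the $R$-module structure, so it cannot tell whether a given representation, free over $R$, is a subquotient of another one.

Ichino and Prasanna met this problem while approximating solutions of a $p$-adic differential equation on a Siegel threefold.
In \cite{IP1} they proved, for odd $p$, that the trivial representation $R$ of $\GL_2(R)$ is a subquotient of a direct sum of $2^n-1$ twisted symmetric powers of positive degree.
In \cite{IP2} they obtained an analogue for the trivial representation of the group scheme $\GL_m$.
There the summands come from lattices of harmonic polynomials with highest weights $(k,0,\dots,0,-k)$, and these lattices may be replaced by arbitrary ones if $p \ge m$.
Both proofs rest on explicit supercongruences for hypergeometric polynomials in one variable, the first of which was given a shorter proof by Gonzalez (see \cite[\S 3]{IP2}).
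Three questions are raised in \cite[\S 1.1]{IP1}:
\begin{itemize}
\item Does the result extend to other representations and to other groups?
\item Are all the summands needed?
\item How are the supercongruences related to the work of Dwork \cite{dwork}?
\end{itemize}

Our main result answers the first question for all split groups, highest weights and primes.
Let $G$ be a split reductive group scheme over $\Z_p$ which is not a torus.
For a dominant weight $\lambda$, let $\nabla(\lambda)$ be the dual Weyl module and $V_\lambda = \nabla(\lambda) \otimes \Q_p$.
For $\GL_2$, the $\nabla(\lambda)$ are the twisted symmetric powers.

\begin{thm*}
For every dominant weight $\lambda$ and every $n \ge 1$, there are $2^n-1$ distinct dominant weights $\mu \ne \lambda$ such that $\nabla(\lambda)_R$ is a subquotient of $\bigoplus_\mu \nabla(\mu)_R$ as a representation of the group scheme $G_R$.
\end{thm*}

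The weights are explicit and can be taken arbitrarily far from the walls (see Theorem \ref{t:main}).
Since the statement concerns the group scheme, it passes to the vector bundles associated with any $G$-torsor on a flat $R$-scheme.
This includes the automorphic bundles on Siegel varieties modulo $p^n$.

To address the second question, we allow all lattices and all multiplicities.
We say that a finite set $S$ of dominant weights with $\lambda \notin S$ \emph{covers $\lambda$ modulo $p^n$} if there are a lattice $M_0$ in $V_\lambda$ and a finite direct sum $M$ of lattices in representations $V_\mu$ with $\mu \in S$ such that $M_0/p^nM_0$ is a subquotient of $M/p^nM$.
Let $N$ be the number of positive roots and $h$ the Coxeter number, and put $|\mu| = \max_\alpha \langle \mu, \alpha^\vee \rangle$.

\begin{thm*}
Assume that $S$ covers $\lambda$ modulo $p^n$.
\begin{enumerate}[label=\textup{(\roman*)}]
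\item There is $c>0$, depending only on $G,p,\lambda$, such that $\# S \ge n/c$, and $\# S \ge 2^{n/c}-1$ if $p \ge 2h-2$.
\item If $G = \GL_2$ and $\lambda = 0$, then $\# S \ge 2^n-1$.
\item We have $\max_{\mu \in S} |\mu| \ge 2(p^r-h+1) - |\lambda|$, where $r = \lceil n/N \rceil$.
\end{enumerate}
Conversely, if $p \ge 2h-2$ and $|\lambda+\rho|<p$, then $\lambda$ is covered modulo $p^n$ by weights $\mu$ with $|\mu| \le 2(h-1)(p^r-1)$.
\end{thm*}

See Theorems \ref{t:number}, \ref{t:gl2}, \ref{t:lower} and \ref{t:upper}.
Thus, for $p \ge 2h-2$, the least number of summands grows exponentially in $n$, and the trivial representation requires weights of size exactly $p^{n/N}$ up to a constant factor.
For comparison, the weights in \cite{IP2} have size about $p^n$.
For $\GL_2$, the direct sum of \cite{IP1} is optimal in both respects.
We also show that for every $G$ and every odd $p$, there is a set of weights which covers the trivial representation for \emph{every} choice of lattices (see Theorem \ref{t:any}).
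For $\GL_m$, this replaces the hypothesis $p \ge m$ of \cite{IP2} by $p \ne 2$, at the cost of using other weights.

\begin{rem}
In the lower bounds it is essential to work with the group scheme.
For instance, the finite group $\GL_2(R)$ acts by a character on the polynomial $(z_1^pz_2-z_1z_2^p)^{p^{n-1}}$.
We do not know whether the exponential bound in (i) holds for $p<2h-2$, whether (iii) is sharp outside the stated range, or whether Theorem \ref{t:any} holds for $p=2$.
\end{rem}

The third question is addressed in \S \ref{ss:dwork}, where we obtain the supercongruence of \cite{IP1} by applying a differential operator to a congruence of Dwork type.

\subsection{Sketch of the proof}

As in \cite[Lemma 2.3]{IP2}, subquotients arise from congruences between matrix coefficients.
In general no formulas for these functions are available, so in Section \ref{s:main} we imitate the use of the Hasse invariant in the theory of modular forms.
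For a suitable weight $\nu$, we take the $p^r$th power of a vector in $\nabla(\nu)$ and obtain a matrix coefficient $A_r$ of $\nabla(p^r\nu)$ with $A_r \equiv 1 \bmod p$.
The key point is that, for large $r$, multiplication by $A_r$ carries matrix coefficients of $\nabla(\mu)$ to those of $\nabla(\mu+p^r\nu)$, and that this holds modulo $p^n$.
The argument separates small exponents from exponents divisible by a large power of $p$, as in Steinberg's tensor product theorem and in the Dwork congruences for constant terms \cite{MV}.
The $2^n-1$ summands then come from expanding
\[
 (1-A_{r_1}) \cdots (1-A_{r_n}) \equiv 0 \mod p^n.
\]

The size of the weights is studied in Section \ref{s:size}.
Both bounds follow from the denominators in the formula of Asherova, Smirnov and Tolstoi \cite{AST} for the extremal projector.
For the upper bound we apply this formula after tensoring with a Steinberg module, a device which goes back to Haboush \cite{haboush} (see also \cite{FK}).

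The exponential lower bound is proved in Section \ref{s:number}.
The main step is to show that on lattices in the $s$th Steinberg component, a central element given by a homogeneous invariant of degree $d$ is divisible by $p^{sd}$, up to a constant independent of $s$.
For each $s$, this yields an operator with bounded denominator which reads off one bit of information about the highest weight.
The bound then follows from the minimum distance of Reed--Muller codes.
For $\GL_2$ these operators can be written down, and in Section \ref{s:gl2} they give the exact minimum.

\subsection*{Notation}

We use \cite{jantzen} as a general reference.
Fix a split maximal torus $T$ of $G$ with character group $X$, and let $\Phi \supset \Phi^+$, $W$, $X^+$ and $\rho$ have their usual meanings.
Let $U$ be the unipotent subgroup with roots $\Phi^+$ and $B^-$ the opposite Borel subgroup.
Put $|\xi| = \max_{\alpha \in \Phi} \langle \xi, \alpha^\vee \rangle$ for $\xi \in X \otimes \Q$, and $h = |\rho|+1$.

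Representations are those of group schemes.
A \emph{lattice} is a representation of $G$ on a finite free $\Z_p$-module.
We let $G$ act on $\Z_p[G]$ by right translation, write $\delta$ for the comultiplication, and realize the dual Weyl module as
\[
 \nabla(\lambda) = \{ f \in \Z_p[G] \, | \, f(bg) = \lambda(b) f(g) \text{ for } b \in B^- \}.
\]
This is a lattice whose formation commutes with base change \cite[II.8.8]{jantzen}, and its weights $\xi$ satisfy $|\xi| \le |\lambda|$.
We write $d_\lambda$ for its rank and $v_\lambda$ for its highest weight vector with $v_\lambda(1)=1$.
The algebra of distributions $\Dist(G)$ contains the divided powers $E_\alpha^{(j)}, F_\alpha^{(j)}$ of Chevalley root vectors for $\alpha \in \Phi^+$.
If all weights $\xi$ of a lattice satisfy $|\xi| \le C$, then $E_\alpha^{(j)}$ kills it for $j>C$.

\section{Representations of $G$ over $\Z/p^n\Z$}
\label{s:main}

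This section contains the precise form of the main theorem and its proof.

\subsection{Choice of weights}

Fix a non-zero $\nu \in X^+$ such that $\nabla(\nu)_{\F_p}$ has a trivial composition factor.
We can always take $\nu = 2(p-1)\rho$.
Indeed, $\nabla(\nu)_{\F_p}$ is then the space of sections of the $(1-p)$th power of the canonical bundle of the flag variety.
The Cartier operator defines an invariant linear form on this space, and this form is non-zero because the flag variety is Frobenius split (see \cite{MR} and \cite[\S\S 1.3, 2.3]{BK}).

\begin{thm}
\label{t:main}
Let $\lambda \in X^+$.
Choose integers $r_1, \dots, r_n \ge n-1$ successively so that
\[
 p^{r_i-n+1} > \Big| \lambda + \sum_{j<i} p^{r_j} \nu \Big|,
\]
and put $\lambda_J = \lambda + \sum_{i \in J} p^{r_i} \nu$ for $J \subset \{1,\dots,n\}$.
Then the $G_R$-module $\nabla(\lambda)_R$ is a subquotient of
\[
 \bigoplus_{J \ne \emptyset} \nabla(\lambda_J)_R.
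\]
\end{thm}

Since $\nu$ lies in the root lattice, we have $|\nu| \ge 1$.
Hence the $r_i$ are strictly increasing and the $\lambda_J$ are distinct.

\begin{rem}
Taking duals gives the same theorem for Weyl modules.
For $\GL_m$, we may also take $\nabla(\nu) = \Sym^{m(p-1)} \otimes \det^{1-p}$, on which the coefficient of $(z_1 \cdots z_m)^{p-1}$ is an invariant form modulo $p$.
So every symmetric power for $\GL_m$ is a subquotient of a sum of $2^n-1$ other twisted symmetric powers.
\end{rem}

\subsection{Frobenius powers}

By the choice of $\nu$, there are a vector $\bar{w} \in \nabla(\nu)_{\F_p}$ and a linear form $\ell$ on $\nabla(\nu)_{\F_p}$ such that $\ell(g\bar{w}) = 1$ in $\F_p[G]$.
Lift $\bar{w}$ to $w \in \nabla(\nu)_R$.
For $r \ge n-1$, let $Y_r \subset \nabla(p^r\nu)_R$ be the $G_R$-submodule generated by $w^{p^r}$.
It is the $R$-span of the coefficients of $\delta(w^{p^r}) = \delta(w)^{p^r}$ with respect to a basis of the second tensor factor $R[G]$.

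\begin{lem}
\label{l:hasse}
There is an equivariant map $a_r: Y_r \rightarrow R[G]$ such that $A_r = a_r(w^{p^r})$ satisfies $A_r \equiv 1 \bmod p$.
\end{lem}

\begin{proof}
The map $v \mapsto v^{p^r}$ from $\nabla(\nu)_{\F_p}$ to $\nabla(p^r\nu)_{\F_p}$ is $\F_p$-linear and injective.
Hence there is a linear form $\ell'$ on $\nabla(p^r\nu)_R$ whose reduction sends $v^{p^r}$ to $\ell(v)$.
Put $a_r(y)(g) = \ell'(gy)$.
If $\delta(\bar{w}) = \sum_i v_i \otimes f_i$, then modulo $p$ we have $A_r = \sum_i \ell(v_i) f_i^{p^r} = (\sum_i \ell(v_i) f_i)^{p^r} = 1$.
\end{proof}

\begin{lem}
\label{l:inj}
If $\mu \in X^+$ and $|\mu| < p^{r-n+1}$, then the multiplication map
\[
 \nabla(\mu)_R \otimes_R Y_r \rightarrow \nabla(\mu+p^r\nu)_R
\]
is injective.
\end{lem}

\begin{proof}
Put $q = p^{r-n+1}$.
Write $U$ as the product of its root subgroups in some order, so that $R[U] = R[x]$ with $x = (x_\alpha)_{\alpha \in \Phi^+}$.
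Multiplication gives an isomorphism
\[
 R[x]_{<q} \otimes_R R[x^q] \cong R[x],
\]
where $R[x]_{<q}$ consists of the polynomials of degree less than $q$ in each variable and $x^q = (x_\alpha^q)$.
Since $B^-U$ is dense in $G_{\F_p}$, restriction to $U$ is injective on each $\nabla(\xi)_{\F_p}$, and hence on the free module $\nabla(\xi)_R$.
We use it to regard these modules as submodules of $R[x]$.

For $f \in \nabla(\mu)_R$ and $u \in U$, we have $f(u) = (uf)(1)$.
As $E_\alpha^{(j)}$ kills $\nabla(\mu)$ for $j>|\mu|$, this shows that $\nabla(\mu)_R \subset R[x]_{<q}$.
On the other hand, the restriction of $\delta(w)^q$ to $U \times G$ is congruent modulo $p$ to an element $y$ of $R[x^q] \otimes R[G]$.
Raising to the power $p^{n-1}$, we find that the restriction of $\delta(w)^{p^r}$ is equal to $y^{p^{n-1}}$.
Hence $Y_r \subset R[x^q]$.
The map in question, followed by restriction to $U$, is therefore the composite
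\[
 \nabla(\mu)_R \otimes Y_r \rightarrow \nabla(\mu)_R \otimes R[x^q] \rightarrow R[x]_{<q} \otimes R[x^q].
\]
Both arrows are injective, since $\nabla(\mu)_R$ and $R[x^q]$ are free over $R$.
\end{proof}

\subsection{Proof of Theorem \ref{t:main}}

Put $I = \nabla(\lambda)_R \otimes R[G]$, with the diagonal action.
By the tensor identity, $I$ is isomorphic to a finite direct sum of copies of $R[G]$, and $\Hom_{G_R}(M, R[G]) = \Hom_R(M,R)$ for any $G_R$-module $M$ (see \cite[I.3.7]{jantzen}).
Since the ring $R$ is self-injective, $I$ is an injective $G_R$-module.

We construct equivariant maps $\phi_J: \nabla(\lambda_J)_R \rightarrow I$ by induction on $\# J$.
Put $\phi_\emptyset(v) = v \otimes 1$.
If $J \ne \emptyset$, let $i$ be its largest element and $J' = J \setminus \{ i \}$.
Then $|\lambda_{J'}| < p^{r_i-n+1}$, so Lemma \ref{l:inj} identifies $\nabla(\lambda_{J'})_R \otimes Y_{r_i}$ with a submodule of $\nabla(\lambda_J)_R$.
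Let $\phi_J$ be an extension of the equivariant map $v \otimes y \mapsto \phi_{J'}(v) \, a_{r_i}(y)$.
For $v \in \nabla(\lambda)_R$, we then have
\[
 \phi_J \Big( v \prod_{i \in J} w^{p^{r_i}} \Big) = v \otimes \prod_{i \in J} A_{r_i}.
\]
By Lemma \ref{l:hasse}, we have $\prod_{i=1}^n (1-A_{r_i}) = 0$ in $R[G]$, so that
\[
 v \otimes 1 = \sum_{J \ne \emptyset} (-1)^{\# J+1} \phi_J \Big( v \prod_{i \in J} w^{p^{r_i}} \Big).
\]
Hence the image of $\sum_{J \ne \emptyset} \phi_J$ contains the submodule $\nabla(\lambda)_R \otimes 1$ of $I$.
This proves the theorem. \qed

\section{Congruences for matrix coefficients}
\label{s:size}

In this section, we bound the size of the weights and treat arbitrary lattices.

\subsection{Statements}

Put $r = \lceil n/N \rceil$.

\begin{thm}
\label{t:lower}
If $S$ covers $\lambda$ modulo $p^n$, then $\max_{\mu \in S} |\mu| + |\lambda| \ge 2(p^r-h+1)$.
\end{thm}

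\begin{thm}
\label{t:upper}
Assume that $p \ge 2h-2$ and $|\lambda+\rho|<p$.
Let $S$ be the set of dominant $\mu \in \lambda + \Z\Phi$ with $\mu \ne \lambda$ and $|\mu| \le 2(h-1)(p^r-1)$.
Then for any lattices $M_\mu$ in $V_\mu$, the module $\nabla(\lambda)_R$ is a subquotient of a finite direct sum of copies of the $M_\mu/p^nM_\mu$ with $\mu \in S$.
\end{thm}

\begin{thm}
\label{t:any}
Assume that $p \ne 2$.
There is a finite set $S$ of non-zero dominant weights such that, for any lattices $M_\mu$ in $V_\mu$, the trivial module $R$ is a subquotient of a finite direct sum of copies of the $M_\mu/p^nM_\mu$ with $\mu \in S$.
\end{thm}

The center $Z$ of $G$ is diagonalizable with character group $X/\Z\Phi$.
Hence weights outside $\lambda+\Z\Phi$ can be removed from any cover of $\lambda$.
Let $\tilde{G}$ be the simply connected cover of the derived group.
Since $Z \times \tilde{G} \rightarrow G$ is faithfully flat, representations on which $Z$ acts by a fixed character have the same submodules and homomorphisms for $G$ and for $\tilde{G}$.
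So \emph{from now on, we assume that $G$ is semisimple and simply connected}.

Note that if $M$ is a lattice and $b \in \End(M)$, then the function $g \mapsto \tr(gb \, | \, M)$ is a sum of matrix coefficients.
It therefore lies in the image of an equivariant map to $\Z_p[G]$ from a direct sum of copies of $M$.

\subsection{Integral operators}

By an \emph{operator} we mean an element of $\prod_{\mu \in X^+} \End(V_\mu)$.
Equivalently, it is a family of linear endomorphisms of all finite-dimensional representations over $\Q_p$ which commutes with equivariant maps.
We call it \emph{integral} if it preserves every lattice.
Elements of $\Dist(G)$ and the projections $1_\xi$ onto weight spaces are integral.
A function on $X^+$ defines a \emph{central} operator, which acts on each $V_\mu$ by a scalar.

\begin{lem}
\label{l:test}
Assume that $S$ covers $\lambda$ modulo $p^n$.
Let $u$ be an integral operator which multiplies $v_\lambda$ by a scalar of valuation $a$.
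If $uM \subset p^{a+1}M$ for every $\mu \in S$ and every lattice $M$ in $V_\mu$, then $n \le a$.
\end{lem}

\begin{proof}
Let $M_0$ and $M$ be as in the definition of a cover.
There are a lattice $p^nM \subset M' \subset M$ and an equivariant surjection $\pi: M' \rightarrow M_0/p^nM_0$ which kills $p^nM$.
The pairs $(m,m_0) \in M' \oplus M_0$ with $\pi(m) = m_0 \bmod p^n$ form a lattice, so $\pi$ commutes with integral operators.
If $n>a$, then $p^{n-a-1}u$ is integral and maps $M'$ into $p^nM$.
Hence it kills $M_0/p^nM_0$.
But it does not kill the class of a generator of the highest weight space of $M_0$.
\end{proof}

Let $\Lambda$ be a lattice, $v \in \Lambda$ and $\ell \in \Lambda^*$.
If $u$ is an operator, then so is its \emph{compression}
\[
 m \mapsto (\ell \otimes 1)(u(v \otimes m)),
\]
which preserves a lattice $M$ whenever $u$ preserves $\Lambda \otimes M$.
Given $\lambda$ and $q = p^s > |\lambda|$, put
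\[
 \sigma_s = (q-1)\rho, \quad \Lambda_s = \nabla(\sigma_s-\lambda).
\]
We write $[u]_s$ for the compression defined by the highest weight vector of $\Lambda_s$ and evaluation at $1$.
If $u$ multiplies the highest weight vectors of weight $\sigma_s$ by a scalar, then $[u]_s$ multiplies $v_\lambda$ by the same scalar.
If $V_\xi$ occurs in $\Lambda_s \otimes V_\mu$, then $\xi-\mu$ is a weight of $\Lambda_s$, so that
\begin{equation}
\label{eq:window}
 |\xi-\mu| \le (q-1)(h-1).
\end{equation}

\subsection{The extremal projector}

For $\xi \in X^+$, let $\Pi_\xi$ be the operator which acts on $V_\xi$ as $1_\xi$ and kills all other $V_\mu$.

\begin{prop}[{\cite{AST}; see also \cite[\S 2.1]{CS}}]
\label{p:AST}
For a suitable ordering of $\Phi^+$, we have
\[
 \Pi_\xi = \prod_{\alpha \in \Phi^+} \bigg( \sum_{j \ge 0} (-1)^j \binom{\langle \xi+\rho, \alpha^\vee \rangle + j}{j}^{-1} F_\alpha^{(j)} E_\alpha^{(j)} \bigg) 1_\xi.
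\]
\end{prop}

A \emph{truncation} of $\Pi_\xi$ is obtained by keeping only the terms $0 \le j \le j_\alpha$ in the factor indexed by $\alpha$.
It fixes highest weight vectors of weight $\xi$, and it agrees with $\Pi_\xi$ on any representation in which the omitted $E_\alpha^{(j)}$ kill the $\xi$-weight space.
To estimate its denominator, we use Kummer's theorem, which gives
\begin{equation}
\label{eq:kummer}
 v_p \binom{qt+j}{j} = v_p \binom{t+\lfloor j/q \rfloor}{t} \le \log_p(t+\lfloor j/q \rfloor)
\end{equation}
for $t \ge 1$ and any power $q \ge 1$ of $p$.

\begin{proof}[Proof of Theorem \ref{t:lower}]
Put $C = \max_{\mu \in S} |\mu|$ and assume that $h-1+(C+|\lambda|)/2 < p^r$.
Truncate $\Pi_\lambda$ by omitting the terms with $j \ge 1$ and $\langle \lambda, \alpha^\vee \rangle + 2j > C$.
The resulting operator $u$ kills $V_\mu$ for $\mu \in S$.
The remaining terms with $j \ge 1$ satisfy $\langle \lambda+\rho, \alpha^\vee \rangle + j < p^r$, so $p^{N(r-1)}u$ is integral by \eqref{eq:kummer}.
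Lemma \ref{l:test} gives $n \le N(r-1)$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:upper}]
Put $q=p^r$, $\sigma = \sigma_r$ and $b = [\Pi_\sigma]_r$.
Let $\int$ be the invariant linear form on $\Q_p[G]$ with $\int 1 = 1$.
By Schur orthogonality, any $f \in \Q_p[G]$ satisfies
\[
 f(g) = \sum_\mu d_\mu \tr(g \hat{f} \, | \, V_\mu), \quad \text{where } \hat{f} = \int f(x) x^{-1} \, dx.
\]
Since $v_\sigma(g) = \tr(g \Pi_\sigma \, | \, V_\sigma)$ and $d_\sigma = q^N$, this gives $\Pi_\sigma = q^N \int v_\sigma(x) x^{-1} \, dx$.
Taking the compression, we obtain $b = q^N \hat{f}$ for $f(g) = v_\sigma(g) v_{\sigma-\lambda}(g^{-1}) \in \Z_p[G]$.
Hence
\begin{equation}
\label{eq:relation}
 \sum_\mu d_\mu \tr(gb \, | \, V_\mu) \in q^N \Z_p[G] \subset p^n \Z_p[G].
\end{equation}

If $b$ is non-zero on $V_\mu$, then $V_\sigma$ occurs in $\Lambda_r \otimes V_\mu$, so $\mu \in S \cup \{ \lambda \}$ by \eqref{eq:window}.
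For such $\mu$, the weights $\xi$ of $\Lambda_r \otimes V_\mu$ satisfy $|\xi| \le 3(q-1)(h-1)$.
Put $t = \langle \rho, \alpha^\vee \rangle \le h-1$.
If $E_\alpha^{(j)}$ is non-zero on the $\sigma$-weight space, then $(q-1)t+2j \le 3(q-1)(h-1)$, so that
\[
 t + \frac{j}{q} < \frac{3(h-1)+t}{2} \le 2h-2 \le p.
\]
By \eqref{eq:kummer}, the corresponding denominator $\binom{qt+j}{j}$ in Proposition \ref{p:AST} is a unit.
Hence $b$ preserves $M_\mu$.

On $V_\lambda$, the operator $b$ is equal to $1_\lambda$, so the term $\mu=\lambda$ in \eqref{eq:relation} is the function $d_\lambda v_\lambda$.
Since $|\lambda+\rho|<p$, the integer $d_\lambda$ is prime to $p$ and $\nabla(\lambda)_{\F_p}$ is simple \cite[II.5.6]{jantzen}.
Thus $d_\lambda v_\lambda$ generates the submodule $\nabla(\lambda)_R$ of $R[G]$.
By \eqref{eq:relation}, this submodule lies in the image of a direct sum of copies of the $M_\mu/p^nM_\mu$ with $\mu \in S$.
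\end{proof}

\subsection{Arbitrary lattices}

\begin{lem}
\label{l:zero}
If $p \ne 2$, then there is a non-trivial simple $G_{\F_p}$-module $L$ whose zero weight space has dimension prime to $p$.
\end{lem}

\begin{proof}
We may assume that $\Phi$ is irreducible, of rank $l$.
We use the following standard simple modules (see e.g.~\cite{luebeck} for types other than $A_l$).
In type $A_l$, take the part of degree $l+1$ of $\F_p[z_0,\dots,z_l]/(z_0^p,\dots,z_l^p)$, whose zero weight space is a line.
In types $B_l$, $G_2$, $F_4$, $E_6$, $E_8$, take the smallest non-trivial simple module with highest weight in the root lattice.
Its zero weight space has dimension $1$, $1$, $2$, $6$, $8$, respectively, except that for $p=3$ the dimension is $1$ in type $F_4$ and $5$ in type $E_6$.
In types $C_l$, $D_l$, $E_7$, take the adjoint module if $p \nmid l$.
If $p \mid l$, take the non-trivial composition factor of $\wedge^2 V$, $\Sym^2 V$, $\wedge^2 V$, respectively, where $V$ has dimension $2l$, $2l$, $56$.
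Its zero weight space has dimension $l-2$, $l-2$, $26$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:any}]
We regard $\Z[X]^W$ as the subring of $\Z_p[G]$ spanned by the characters $\chi_\mu$ of the $V_\mu$.
For $\chi \in \Z[X]^W$, the coefficient $\int \chi$ of $\chi_0$ is the constant term of $\chi \prod_{\alpha \in \Phi^+} (1-e^{-\alpha})$.
We claim that for every $k \ge 0$ there are $\chi \in \Z[\Z\Phi]^W$ and $u \in \Dist(G)$ such that $\int \chi$ and $u(1)$ are units in $\Z_p$ and $u\chi \in p^k \Z_p[G]$.
For $k=n$ this proves the theorem.
Indeed, if $\chi = \sum_\mu c_\mu \chi_\mu$, then $(u\chi)(g) = \sum_\mu c_\mu \tr(gu \, | \, M_\mu)$, and the term $\mu=0$ is a constant unit.

For $k=0$, take $\chi=1$ and $u=1$.
Assume that $\chi, u$ have been found for $k$, and write $u\chi = p^k \phi$.
Let $\psi \in \Z[\Z\Phi]^W$ be the character of the module $L$ in Lemma \ref{l:zero}, and put $\chi' = \chi \psi^{p^s}$ with $s$ sufficiently large.
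Since $\psi^{p^s} \equiv \sum_\xi (\dim L_\xi) e^{p^s\xi} \bmod p$, we have $\int \chi' \equiv (\dim L_0) \int \chi \bmod p$, which is a unit.

Let $J \subset \Z_p[G]$ be the augmentation ideal and choose $m$ such that $u(J^m)=0$.
As $\delta(\psi) - \psi \otimes 1 \in \Z_p[G] \otimes J$, the binomial theorem gives $\delta(\psi)^{p^s} \equiv \psi^{p^s} \otimes 1$ modulo $p^{k+1}$ and $\Z_p[G] \otimes J^m$.
Hence
\[
 u\chi' \equiv p^k \phi \, \psi^{p^s} \mod p^{k+1}.
\]
Let $M \subset \F_p[G]$ be the submodule generated by $\phi$.
Modulo $p$, the function $\phi \, \psi^{p^s}$ lies in a quotient of a direct sum of copies of $M \otimes L^{(s)}$, where $(s)$ denotes the Frobenius twist.
Since $s$ is large, the composition factors of $M$ have $p^s$-restricted highest weights.
By Steinberg's tensor product theorem, $M \otimes L^{(s)}$ has no trivial composition factor.
By the density theorem, some element of $\Dist(G_{\F_p})$ acts as $1$ on $\F_p$ and as $0$ on all composition factors of $M \otimes L^{(s)}$.
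Let $u' \in \Dist(G)$ lift a sufficiently high power of it.
Then $u'u\chi' \in p^{k+1} \Z_p[G]$, which proves the claim for $k+1$.
\end{proof}

\section{The number of summands}
\label{s:number}

The goal of this section is the following lower bound.

\begin{thm}
\label{t:number}
There is $c>0$, depending only on $G,p,\lambda$, with the following property.
If $S$ covers $\lambda$ modulo $p^n$, then $\# S \ge n/c$.
If moreover $p \ge 2h-2$, then $\# S \ge 2^{n/c}-1$.
\end{thm}

Fix $s_0$ such that $p^{s_0} > |\lambda+\rho|$.
By the density theorem, for any finite set of weights $\mu \ne \lambda$ there is an element of $\Dist(G)$ which kills these $V_\mu$ and acts on $V_\lambda$ as a power of $p$.

\subsection{The linear bound}

We find $c$ such that, for every $\mu \ne \lambda$, some integral operator $u_\mu$ kills $V_\mu$ and multiplies $v_\lambda$ by $p^c$.
Then Lemma \ref{l:test}, applied to $\prod_{\mu \in S} u_\mu$, gives $n \le c \cdot \# S$.

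By the preceding remark, we may assume that $2hq \le |\mu| < 2hpq$ for some $q=p^s$ with $s \ge s_0$.
By \eqref{eq:window}, $\Pi_{\sigma_s}$ kills $\Lambda_s \otimes V_\mu$.
The weights $\xi$ of this representation satisfy $|\xi| < 3hpq$, so it is also killed by the truncation $u$ of $\Pi_{\sigma_s}$ to $j<3hpq$.
By \eqref{eq:kummer}, $p^cu$ is integral for any integer $c \ge N \log_p(4hp)$.
We take $u_\mu = p^c [u]_s$.

\subsection{Central operators on the Steinberg component}

\begin{lem}
\label{l:block}
If $\mathcal{X} \subset X^+$ is a union of blocks of $G_{\F_p}$, then its characteristic function is an integral operator.
\end{lem}

\begin{proof}
An extension over $\Z_p$ of two non-isomorphic simple modules is killed by $p$, so it splits if they lie in different blocks.
Hence, for a lattice $M$, each $M/p^kM$ is canonically the direct sum of a module whose composition factors have highest weights in $\mathcal{X}$ and a module with no such factor.
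In the limit we obtain a decomposition $M = M' \oplus M''$ into lattices.
If $V_\mu$ occurs in $M' \otimes \Q_p$, then the simple module of highest weight $\mu$ occurs in $M'/pM'$, so $\mu \in \mathcal{X}$.
In the same way, $\mu \notin \mathcal{X}$ if $V_\mu$ occurs in $M'' \otimes \Q_p$.
\end{proof}

Let $q=p^s$ with $s \ge 1$, and put $\St_s = \nabla((q-1)\rho)_{\F_p}$.
The set $X^+ \cap (qX-\rho)$ is a union of blocks, called the Steinberg component, and $V \mapsto \St_s \otimes V^{(s)}$ is an equivalence from all $G_{\F_p}$-modules onto the modules in this component \cite[II.10.5]{jantzen}.
For a $W$-invariant polynomial function $f$ on $X \otimes \Q_p$, define a central operator $f_s$ by
\[
 f_s|_{V_\mu} =
 \begin{cases}
  f((\mu+\rho)/q) & \text{if $\mu+\rho \in qX$;} \\
  0 & \text{otherwise.}
 \end{cases}
\]

\begin{prop}
\label{p:central}
For every such $f$, there is $c$ such that $p^c f_s$ is integral for all $s \ge 1$.
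\end{prop}

We begin with the quadratic case.
Fix a positive definite $W$-invariant quadratic form $Q$ with integer values on $X$.

\begin{lem}
\label{l:casimir}
The operator $Q_s$ is integral for all $s \ge 1$.
\end{lem}

\begin{proof}
Put $\bE = \prod_{\alpha \in \Phi^+} E_\alpha^{(q-1)}$ in some order, and let $\bF$ be the product of the $F_\alpha^{(q-1)}$ in the reverse order.
We first show that
\begin{equation}
\label{eq:top}
 E_\alpha \bE \in q \Dist(G), \quad \bF F_\alpha \in q \Dist(G).
\end{equation}
In the coordinates $x_\beta$ on $U$ given by the same order, the distribution $\bE$ extracts the coefficient of $\prod_\beta x_\beta^{q-1}$.
We have $(E_\alpha \bE)(\phi) = \bE(\partial \phi)$ for $\phi \in \Z_p[U]$, where $\partial = \sum_\beta a_\beta \, \partial/\partial x_\beta$ is the right invariant vector field defined by $E_\alpha$.
If we give $x_\gamma$ the weight $\gamma$, then $a_\beta$ is homogeneous of weight $\beta-\alpha$, so it does not involve $x_\beta$.
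Hence $\partial \phi = \sum_\beta \partial(a_\beta \phi)/\partial x_\beta$, and the coefficient of $\prod_\beta x_\beta^{q-1}$ in each summand is divisible by $q$.
This proves the first assertion, and the second follows by applying the Chevalley anti-involution.

Let $\Omega$ be the Casimir operator, normalized to act on $V_\mu$ by $Q(\mu+\rho)$.
On vectors of weight $\xi$, it is given by
\begin{equation}
\label{eq:casimir}
 \Omega = Q(\xi+\rho) + \sum_{\alpha \in \Phi^+} Q(\alpha) F_\alpha E_\alpha.
\end{equation}
By Lemma \ref{l:block}, it suffices to prove that $\Omega M \subset q^2M$ for any lattice $M$ such that $M/pM$ lies in the Steinberg component.
Suppose not, and let $a<2s$ be maximal with $\Omega M \subset p^aM$.
Then $p^{-a}\Omega$ induces a non-zero endomorphism of $M/pM$, whose image is isomorphic to $\St_s \otimes V^{(s)}$ for some $V \ne 0$.
The elements $\bE, \bF$ act on this image through the first factor.
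The module $\St_s$ is free of rank one over the distribution algebras of the $s$th Frobenius kernels of $U$ and of its opposite \cite[II.3.18, II.10.2]{jantzen}.
Hence $\bF\bE$ does not kill its lowest weight vector.
So there is $m \in M$, of weight in $-(q-1)\rho+qX$, such that $\bF\bE \, p^{-a} \Omega m \notin pM$.
However, $\bE m$ has weight in $qX-\rho$, so \eqref{eq:top} and \eqref{eq:casimir} give
\[
 \bF \bE \, \Omega m = \bF \, \Omega \, \bE m \in q^2 M.
\]
This is a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:central}]
The invariant polynomials for which the assertion holds form a $\Q_p$-algebra $\cI$, which contains $1$ and $Q$ by Lemmas \ref{l:block} and \ref{l:casimir}.
Put $D(x) = \prod_{\alpha \in \Phi^+} \langle x, \alpha^\vee \rangle$.
We first show that, for $f \in \cI$ and $\omega \in X$, the invariant polynomial
\begin{equation}
\label{eq:transl}
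 D(x)^{-1} \sum_{\xi \in W\omega} (Df)(x+\xi)
\end{equation}
belongs to $\cI$.
Let $\Lambda$ be a lattice.
The partial trace of $p^c f_s$ over $\Lambda$ is a sum of compressions, so it is integral if $p^cf_s$ is.
It is also central.
Put $\tilde{f}(y) = f(y/q)$ for $y \in qX$ and $\tilde{f}(y)=0$ otherwise.
By Brauer's formula for tensor products, the partial trace acts on $V_\mu$ by
\[
 p^c \, D(y)^{-1} \sum_{\xi \in X} (\operatorname{rank} \Lambda_\xi) \, (D\tilde{f})(y+\xi), \quad \text{where } y = \mu+\rho.
\]
The orbit sum $\sum_{\xi \in W\omega} e^{q\xi}$ is a $\Z$-linear combination of characters of lattices.
Since $D$ is homogeneous, the corresponding combination of partial traces is $p^c$ times the operator attached to \eqref{eq:transl}.
This proves our claim.

The proposition is now clear in rank one, where $Q$ generates the invariants, so assume that the rank is at least two.
Let $f$ be a homogeneous invariant of degree $d \ge 2$ with rational coefficients.
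Let $\partial_f$ be the invariant differential operator with constant coefficients which corresponds to $f$ under $Q$.
On polynomials of bounded degree, $\partial_f$ agrees with a linear combination of translations by elements of $X$.
After averaging over $W$, it agrees with a linear combination of the sums in \eqref{eq:transl}.
Hence $f' = D^{-1} \partial_f(DQ^d)$ lies in $\cI$, and it is homogeneous of degree $d$.
By the Leibniz rule, we have $Df' \equiv 2^d d! \, Df$ modulo $Q$.
Since $Q$ is positive definite, it is prime to $D$.
So $f' - 2^d d! \, f$ is the product of $Q$ and an invariant of degree $d-2$.
As there are no invariants of degree one, induction on $d$ shows that $f \in \cI$.
\end{proof}

\subsection{Binary tests}

Assume that $p \ge 2h-2$.
For $s \ge s_0$ and $\mu \in X^+$, put
\[
 \beta_s(\mu) =
 \begin{cases}
  1 & \text{if $|\xi - (\mu+\rho)/p^{s+1}| < 1$ for some $\xi \in p\Z\Phi$;} \\
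  0 & \text{otherwise.}
 \end{cases}
\]
A non-zero element $\xi$ of $\Z\Phi$ is not conjugate to a minuscule weight, so it satisfies $|\xi| \ge 2$.
It follows that
\begin{equation}
\label{eq:beta}
 \beta_s(\mu) = 0 \quad \text{if } p^{s+1} \le |\mu+\rho| < p^{s+2}.
\end{equation}

\begin{prop}
\label{p:test}
There are a constant $c_1 \ge 1$ and operators $a_s, t_s$ for $s \ge s_0$ such that:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $a_s$ and $p^{c_1}t_s$ are integral;
\item $a_s$ and $t_s$ multiply $v_\lambda$ by elements of $1+p\Z_p$;
\item $(t_s - \beta_s(\mu) a_s) M \subset pM$ for every $\mu \in X^+$ and every lattice $M$ in $V_\mu$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $e_s$ be the characteristic function of the set of $\mu \in X^+$ with $\mu+\rho \in q(W\rho+p\Z\Phi)$, where $q=p^s$.
This set is a union of blocks, by the linkage principle \cite[II.6.17]{jantzen} and the equivalence recalled above.
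So $e_s$ is integral.
By Mahler's theorem and averaging over $W$, there is an invariant polynomial $f$ such that, for $x \in \rho+\Z\Phi$, we have $f(x) \in 1+p\Z_p$ if $x \in W\rho+p^2\Z\Phi$, and $f(x) \in p\Z_p$ otherwise.
Choose $c \ge 0$ for $f$ as in Proposition \ref{p:central}, and put
\[
 m = (c+1) \cdot \# W, \quad f' = 1-(1-f^m)^m, \quad a_s = [e_s]_s, \quad t_s = [e_s f'_s]_s.
\]
Then (i) follows from Proposition \ref{p:central} applied to $f'$, and (ii) holds because $f(\rho) \equiv 1 \bmod p$.

To prove (iii), put $M' = e_s(\Lambda_s \otimes M)$ and $\beta = \beta_s(\mu)$.
Suppose that $V_{qx-\rho}$ occurs in $M' \otimes \Q_p$, and write $x = w\rho+p\xi$ with $w \in W$ and $\xi \in \Z\Phi$.
By \eqref{eq:window}, we have
\[
 |p\xi - (\mu+\rho)/q| \le |x-(\mu+\rho)/q| + |\rho| < 2h-2 \le p.
\]
At most one $\xi \in \Z\Phi$ satisfies this inequality.
Hence there are at most $\# W$ possibilities for $x$, and $x \in W\rho+p^2\Z\Phi$ if and only if $\beta=1$.
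So the operator $y = f_s-\beta$ on $M' \otimes \Q_p$ is diagonalizable with at most $\# W$ distinct eigenvalues, all of which lie in $p\Z_p$.
Thus $y/p$ satisfies a monic polynomial of degree $\# W$ over $\Z_p$.
Since $p^{c+1}(y/p)$ preserves $M'$, all powers of $y/p$ lie in $p^{-(c+1)(\# W-1)} \End(M')$.
In particular, $y^j \in p\End(M')$ for $j \ge m$.
The polynomial $1-(1-t^m)^m-\beta \in \Z[t]$ is divisible by $(t-\beta)^m$, so $(f'_s-\beta)M' \subset pM'$.
Taking the compression gives (iii).
\end{proof}

We also need the following form of the minimum distance bound for Reed--Muller codes (compare \cite{FP}).

\begin{lem}
\label{l:RM}
Let $B \subset \{0,1\}^m$ and $\beta \in B$.
If $\# B < 2^{k+1}$, then there is a multilinear polynomial $\Theta \in \Z[y_1,\dots,y_m]$ of degree at most $k$ such that $\Theta(\beta) \equiv 1 \bmod p$ and $\Theta$ vanishes modulo $p$ on $B \setminus \{ \beta \}$.
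\end{lem}

\begin{proof}
By linear duality, it suffices to show that a non-zero function $\phi: \{0,1\}^m \rightarrow \F_p$ which is orthogonal to all monomials of degree at most $k$ has at least $2^{k+1}$ points in its support.
Since $\phi$ is orthogonal to $1$, its support has at least two points, which settles the case $k=0$.
If $k \ge 1$, choose a coordinate $y_i$ which is not constant on the support.
Then $y_i\phi$ and $(1-y_i)\phi$ are non-zero, have disjoint supports, and are orthogonal to all monomials of degree at most $k-1$.
We conclude by induction.
\end{proof}

\subsection{The exponential bound}

Assume that $p \ge 2h-2$ and that $S$ covers $\lambda$ modulo $p^n$.
Choose $z \in \Dist(G)$, independently of $S$, which acts on $V_\lambda$ as $p^{c_0}$ and kills $V_\mu$ for all $\mu \ne \lambda$ with $|\mu+\rho| < p^{s_0+1}$.
Let $S'$ be the set of $\mu \in S$ with $|\mu+\rho| \ge p^{s_0+1}$.
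By \eqref{eq:beta}, there is $s_1 \ge s_0$ such that none of the vectors $\beta(\mu) = (\beta_s(\mu))_{s_0 \le s \le s_1}$ with $\mu \in S'$ is equal to $(1,\dots,1)$.

Define $k \ge 1$ by $2^k \le \# S+1 < 2^{k+1}$.
By Lemma \ref{l:RM}, there is $\Theta = \sum_{\# I \le k} \theta_I \prod_{s \in I} y_s$ which modulo $p$ takes the value $1$ at $(1,\dots,1)$ and vanishes at $\beta(\mu)$ for all $\mu \in S'$.
Put
\[
 u = \sum_I \theta_I \, u_{I,s_0} u_{I,s_0+1} \cdots u_{I,s_1}, \quad \text{where }
 u_{I,s} =
 \begin{cases}
  t_s & \text{if $s \in I$;} \\
  a_s & \text{if $s \notin I$.}
 \end{cases}
\]
By Proposition \ref{p:test}, $p^{c_1k}u$ is integral and $u$ multiplies $v_\lambda$ by a unit.
If $M$ is a lattice in $V_\mu$ with $\mu \in S'$, then all $u_{I,s}$ preserve $M$, and
\[
 u \equiv \Theta(\beta(\mu)) \, a_{s_0} \cdots a_{s_1} \equiv 0 \mod p\End(M).
\]
Hence Lemma \ref{l:test} applies to $z(p^{c_1k}u)^{c_0+1}$ with $a = c_0+c_1k(c_0+1)$.
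It gives $n \le ck$ for $c = c_0+c_1(c_0+1)$, so that $\# S \ge 2^k-1 \ge 2^{n/c}-1$.
Together with the linear bound, this proves Theorem \ref{t:number}. \qed

\section{The case of $\GL_2$}
\label{s:gl2}

In this section, we return to the setting of \cite{IP1}.
As before, we may replace $\GL_2$ by $G=\SL_2$.
Let $\alpha$ be the positive root, so that $V_{k\alpha} = \Sym^{2k}$.
For $r = \sum_i r_i2^i$ with $r_i \in \{0,1\}$, put $k_r = (p-1) \sum_i r_ip^i$.

\subsection{The exact minimum}

\begin{thm}
\label{t:gl2}
If $S$ covers $0$ modulo $p^n$, then $k_r\alpha \in S$ for at least $2^n-1$ values of $r \ge 1$.
\end{thm}

The direct sum in \cite{IP1,IP2} uses $r=1,\dots,2^n-1$.
So no summand can be removed from it, and it has the smallest possible number of summands and the smallest possible degrees.

\begin{proof}
We may assume that $S \subset \{ k\alpha \, | \, 0<k<p^m \}$ for some $m$.
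The element $Z_i = F_\alpha^{(p^i)} E_\alpha^{(p^i)}$ acts on the zero weight line of $V_{k\alpha}$ by
\[
 z_i(k) = \binom{k}{p^i} \binom{k+p^i}{p^i}.
\]
The integers $k, k-1, \dots, k-p^i+1$ form a complete system of residues modulo $p^i$.
Comparing them with $1,\dots,p^i$, we find that $\binom{k}{p^i} \in l(1+p\Z_p)$, where $l = \lfloor k/p^i \rfloor$.
Hence $z_i(k) \in l(l+1)(1+p\Z_p)$.
In particular, $p$ divides all $z_i(k)$ if and only if $k$ is one of the $k_r$, in which case
\begin{equation}
\label{eq:gray}
 -z_i(k_r)/p \equiv |r_i-r_{i+1}| \mod p.
\end{equation}
So for $k<p^m$, the integral operator
\[
 \pi = \prod_{i<m} \big( 1-Z_i^{(p-1)p^n} \big) 1_0
\]
acts on the zero weight line of $V_{k\alpha}$ by $1$ modulo $p^n$ if $k$ is one of the $k_r$, and by $0$ modulo $p^n$ otherwise.

Suppose that $k_r\alpha \in S$ for at most $2^n-2$ values of $r$.
The corresponding vectors $(|r_i-r_{i+1}|)_{i<m}$ are non-zero.
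By Lemma \ref{l:RM}, there is $\Theta$ of degree at most $n-1$ which vanishes modulo $p$ at these vectors and satisfies $\Theta(0) \equiv 1 \bmod p$.
Then
\[
 u = p^{n-1} \Theta(-Z_0/p, \dots, -Z_{m-1}/p) \, \pi
\]
is integral.
By \eqref{eq:gray}, it maps any lattice $M$ in $V_\mu$ with $\mu \in S$ into $p^nM$, whereas it acts on $V_0$ by a scalar of valuation $n-1$.
This contradicts Lemma \ref{l:test}.
\end{proof}

\subsection{Relation with Dwork's congruences}
\label{ss:dwork}

Assume that $p \ne 2$ and put $q=p^n$.
Let $P_k(x)$ be the Legendre polynomial.
Under the substitution $t=x^{-2}$, the supercongruence \cite[Theorem 3.1]{IP1} becomes
\begin{equation}
\label{eq:IP}
 \sum_{r=0}^{2^n-1} (-1)^r P_{k_r}(x) \equiv 0 \mod q.
\end{equation}
We give a new derivation of it, in order to explain the link.

The polynomial $P_k(x)$ is the constant term in $z$ of $(x+z+(x^2-1)/(4z))^k$.
Put $\cF = \sum_k P_kt^k = (1-2xt+t^2)^{-1/2}$ and $\cF_q = \sum_{k<q} P_kt^k$.
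For such series of constant terms, Dwork's congruence for logarithmic derivatives states that $\cF_q'/\cF_q \equiv \cF'/\cF \bmod q$ (see \cite[\S 3]{BV}).
In our case it can be checked directly, since the three-term recurrence gives
\[
 (1-2xt+t^2) \cF_q' - (x-t) \cF_q = qt^{q-1}(tP_{q-1}-P_q).
\]
Setting $t=1$ and dividing by $1-x$, we obtain
\begin{equation}
\label{eq:CD}
 \sum_{k<q} (2k+1) P_k(x) \equiv 0 \mod q.
\end{equation}

Now put $x = g_{11}g_{22}+g_{12}g_{21} \in \Z_p[G]$.
Then $P_k(x)$ is the diagonal matrix coefficient of the zero weight vector of $V_{k\alpha}$, so $Z_iP_k(x) = z_i(k)P_k(x)$.
We have $1+4z_0(k) = (2k+1)^2$ and $2k_r+1 \equiv (-1)^r \bmod p$.
Taking $m=n$ in the definition of $\pi$, we see that for $k<q$ the integral operator
\[
 \pi \sum_{j<n} \binom{-1/2}{j} (4Z_0)^j
\]
multiplies $P_k(x)$ by $(-1)^r/(2k+1)$ modulo $q$ if $k=k_r$, and by $0$ modulo $q$ otherwise.
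Applying it to \eqref{eq:CD} yields \eqref{eq:IP} in $\Z_p[G]$.
Since $x$ is non-constant modulo $p$, the same congruence holds in $\Z_p[x]$.

\end{document}
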